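\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,xspace,hyperref}
\newcommand{\Jpsi}{\ensuremath{{\rm J}/\psi}\xspace}
\newcommand{\mant}{\ensuremath{|t|}\xspace}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DPb}{D_{\rm Pb}}
\newcommand{\Dex}{D_{\rm excl}}
\journal{}

\begin{document}
\begin{frontmatter}

\title{A growth bound on incoherent \Jpsi production separates
saturation inside nucleons from nuclear shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximum in the energy dependence of incoherent \Jpsi photo-production
off Pb has been proposed as a unique signature of gluon saturation, on the
basis of one hot-spot model. We replace this signature by inequalities that
hold for arbitrary distributions of hot spots and for Glauber--Gribov
shadowing of any strength. For a factorised nucleon amplitude with a fixed
mean profile, we prove that linear evolution and nuclear rescattering to
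all orders cannot produce a maximum, even when the centre of the nucleus
is black. The reason is the diffuse surface of Pb. If the diffraction cone
of the proton shrinks, a maximum can instead occur at arbitrarily small
opacity. Both cases obey one bound: up to a correction fixed at the lower
energy, the ratio of incoherent production off Pb to exclusive production
off protons, at equal Mandelstam-$t$, cannot fall faster than the forward
exclusive cross section raised to the power $-0.85$. For protons, the
dissociative-to-exclusive ratio at fixed $t$ cannot fall at all. In the
energy-dependent hot-spot model, these tests reveal non-linear dynamics
before the maximum is reached.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The gluon density of a hadron grows as Bjorken-$x$ decreases. Quantum
chromodynamics predicts that non-linear effects eventually slow this
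growth, a phenomenon known as saturation~\cite{GLR}. Diffractive \Jpsi
production is well suited to look for it. In the Good-Walker
approach~\cite{GW,MP} the coherent cross section measures the mean
scattering amplitude and the incoherent one measures its variance. The
latter is therefore sensitive to sub-nucleon hot spots~\cite{MS}.

In a model where the number of hot spots grows with the photon--nucleon
energy $W$, the incoherent cross section off protons rises and then
falls~\cite{CCT}. Cepila, Contreras, Matas and Ridzikova~\cite{CCMR}
found such a maximum for Pb, at $W\approx300$~GeV and $\mant=1$~GeV$^2$.
They proposed that it identifies the onset of saturation uniquely.

The energy dependence has since been measured. CMS observes strong nuclear
suppression~\cite{CMS}. ALICE finds that the growth from $W=20$ to
633~GeV at large \mant is only $0.52\pm0.13$ of that at small \mant, and
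notes the resemblance to saturation models~\cite{ALICE}. These models
disagree qualitatively with each other, however~\cite{ALICE,CK}:
JIMWLK evolution~\cite{MSS} gives no maximum in the measured range.
Kumar and Toll showed that widening hot spots also suppress incoherent
production off protons~\cite{KT}. Leading-twist shadowing~\cite{GSZ} and
recent global fits~\cite{MRSSZ} provide further predictions. Each of these
calculations evaluates a particular model. To establish that a signature
is unique, one has to exclude a whole class of alternatives, and we know
of no such result for this observable.

In this Letter we do so for the class in which each nucleon evolves
linearly and the projectile rescatters off any number of nucleons. We
prove that the maximum cannot be imitated within this class when the
nucleon amplitude factorises and its mean profile is fixed, as in
Ref.~\cite{CCMR}. We show that it can be imitated when the profile
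expands, and we derive a bound that covers both situations.
Section~\ref{sec:overview} sets out the formalism and the hypotheses.
The bounds are derived in Sec.~\ref{sec:results} and compared with models
and measurements in Sec.~\ref{sec:discussion}.
Section~\ref{sec:summary} concludes.

\section{Brief overview of the formalism}
\label{sec:overview}

Let $Y=\ln(1/x)=\ln(W^2/M^2)$, with $M$ the \Jpsi mass, and let
$\vec\Delta^2=\mant$. For a dipole of size $\vec r$ and one configuration
of a nucleon, define
\begin{equation}
F(\vec r,\vec\Delta)=\int\dd^2b\,e^{-i\vec b\cdot\vec\Delta}\,
\frac{\dd\sigma^{\rm dip}_{\rm p}}{\dd^2b},\qquad
\bar F=\langle F\rangle,\qquad \sigma(\vec r)=\bar F(\vec r,0).
\end{equation}
Up to a phase, the production amplitude is $\mathcal A=\int\dd w\,F$.
Here $\dd w$ is $\dd^2r$ times the overlap of the photon and meson wave
functions, integrated over the quark momentum fraction. We use only that
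$\dd w\ge0$, which holds for the boosted Gaussian \Jpsi wave function. As
in Ref.~\cite{LS}, we neglect the non-forward phase of the overlap, which
vanishes for non-relativistic quarks. Skewedness and real-part corrections
are treated as a common constant and omitted. Writing $D$ for
$\dd\sigma/\dd\mant$, the exclusive and dissociative cross sections off
protons, and their ratio, are
\begin{equation}
\Dex=\frac{|\langle\mathcal A\rangle|^2}{16\pi},\qquad
D_{\rm diss}=\frac{\langle|\mathcal A|^2\rangle
-|\langle\mathcal A\rangle|^2}{16\pi},\qquad
R_{\rm p}=\frac{D_{\rm diss}}{\Dex}.
\end{equation}

In Glauber--Gribov theory the dipole--nucleus $S$-matrix is the product of
the factors $1-\frac12\dd\sigma^{\rm dip}_{\rm p}/\dd^2b$ over independent
nucleons. We work in the standard regime of large mass number, a nuclear
thickness $T(b)$ that varies slowly over one nucleon, and $\mant$ much
larger than the inverse squared nuclear radius~\cite{GM,LM,LS}. The
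covariance of two $S$-matrices is then $e^{-uT}(e^{T\chi}-1)$. Here
$u=(\sigma+\sigma')/2$, a prime refers to the second dipole, and $4\chi$
is the Fourier transform, to relative impact parameter, of
$C(\vec q)=\langle F(\vec r,\vec q)F^*(\vec r\,',\vec q)\rangle$.
Expanding in $\chi$ gives the incoherent cross section
\begin{equation}
\DPb=\sum_{n\ge1}D_n,\qquad
D_n=\frac{1}{16\pi\,4^{n-1}n!}\int\dd w\,\dd w'\,M_n(u)\,
C^{*n}(\vec\Delta),
\label{eq:series}
\end{equation}
where $C^{*n}$ is the $n$-fold convolution with measure $\dd^2q/(2\pi)^2$
and
\begin{equation}
M_n(u)=\int\dd^2b\;T^n(b)\,e^{-uT(b)} .
\end{equation}
This is Eq.~(2.24) of Ref.~\cite{LS}, with the average over nucleon
configurations included in $C$. In the term $D_n$, $n$ nucleons recoil or
dissociate, and absorption by the others is summed to all orders. Every
$D_n$ is non-negative, being an integral with positive weight of
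$\langle|\int\dd w\,e^{-\sigma T/2}\prod_{j=1}^nF_j(\vec r,\vec q_j)|^2\rangle$,
where the $F_j$ are independent copies of $F$. All our statements about Pb
refer to Eq.~(\ref{eq:series}).

We call the amplitude \emph{factorised} if
$\dd\sigma^{\rm dip}_{\rm p}/\dd^2b=\sigma(\vec r)\,T_{\rm p}(\vec b)$
with a random profile $T_{\rm p}$. Then
\begin{equation}
C(\vec q)=\sigma\sigma'P(\vec q),\qquad
P=\langle|\hat T_{\rm p}|^2\rangle
=|\langle\hat T_{\rm p}\rangle|^2\,(1+R_{\rm p}),
\label{eq:P}
\end{equation}
where the hat denotes the Fourier transform.

The class of dynamics that we test is defined, between two rapidities
$Y_1<Y_2$, by three hypotheses.
\begin{itemize}
\item[(H1)] \emph{Initial state.} At $Y_1$,
$F(\vec r,\vec\Delta)=\xi(\vec\Delta)\,\bar F(\vec r,\vec\Delta)$ with a
random factor $\xi$ that does not depend on $\vec r$.
\item[(H2)] \emph{Linear evolution.} Given the configuration at $Y_1$, the
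mean of $F$ at $Y_2$ is $L_{\vec\Delta}F(Y_1)$, where $L_{\vec\Delta}$ is
a non-random linear operator acting on the variable $\vec r$.
\item[(H3)] \emph{Small dipoles grow fastest.} At the momentum transfer
considered, $\bar F>0$. The rates $\lambda=\partial_Y\ln\sigma>0$ and
$\mu=\partial_Y\ln(\bar F/\sigma)$ are non-increasing functions of
$\sigma(\vec r)$ at each $Y$.
\end{itemize}
Hypothesis (H1) holds for every factorised amplitude, whatever the number,
sizes, strengths and correlations of the hot spots. Hypothesis (H2)
expresses the absence of saturation inside a nucleon. It covers the BFKL
equation with any kernel invariant under transverse translations, the
dipole cascade~\cite{Mueller}, and independent splitting and diffusion of
identical hot spots. It puts no restriction on the noise generated by the
evolution. Hypothesis (H3) concerns only the mean amplitude. In the
factorised case $\mu$ does not depend on $\vec r$. The condition on
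$\lambda$ holds for any common power of $x$. It also holds for the GBW
form~\cite{GBW} $\sigma=\sigma_0(1-e^{-v})$ with $v=r^2Q_s^2/4$, for which
$\lambda\propto v/(e^v-1)$.

For Pb we use the symmetrised Woods--Saxon density
\begin{equation}
\rho=\rho_0\,\frac{\sinh y}{\cosh y+\cosh\zeta},\qquad y=R_A/a,
\label{eq:WS}
\end{equation}
where $a\zeta$ is the distance from the centre. We take the customary
values $R_A=6.62$~fm and $a=0.546$~fm~\cite{deVries}. This density differs
from the usual Woods--Saxon form by less than $10^{-5}\rho_0$ and has no
cusp at the origin.

\section{Growth bounds in $\gamma$p and $\gamma$Pb collisions}
\label{sec:results}

\paragraph{Proton targets}
We start with the proton. \emph{Under (H1) and (H2), at every $t$,}
\begin{equation}
R_{\rm p}(t,Y_2)\ \ge\ R_{\rm p}(t,Y_1).
\label{eq:proton}
\end{equation}

Averaging (H2) gives $\bar F(Y_2)=L_{\vec\Delta}\bar F(Y_1)$. By (H1), the
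conditional mean of $F(Y_2)$ is therefore $\xi\bar F(Y_2)$, with the same
$\xi$ as at $Y_1$. For any non-random function $g(\vec r)$, the
conditional Jensen inequality then yields
\begin{equation}
\Big\langle\Big|\int\dd w\,gF\Big|^2\Big\rangle\ \ge\
\langle|\xi|^2\rangle\,\Big|\int\dd w\,g\bar F\Big|^2
\qquad\text{at }Y_2 .
\label{eq:jensen}
\end{equation}
At $Y_1$ the same relation holds with equality. Setting $g=1$ proves
Eq.~(\ref{eq:proton}). The argument is the martingale property familiar
from branching processes~\cite{Biggins}. The case of equality includes
Regge factorisation for a single pole~\cite{Collins}.

No stronger test can be built from the two proton cross sections at one
value of $t$. Given any $\Dex(Y)>0$ and any non-decreasing $R_{\rm p}(Y)$,
rescale $\bar F$ to match $\Dex$. Multiply it by $\exp(B_s-s/2)$, where
$B_s$ is a Brownian motion and $s=\ln(1+R_{\rm p})$. The resulting
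amplitude obeys (H1) and (H2) and reproduces both cross sections.

\paragraph{The nuclear surface}
In a nucleus, absorption also reduces the variance. A black centre does
not fluctuate, so incoherent production moves to the
edge~\cite{LM,TW}. For a single value of $\sigma$ and fixed $P$,
\begin{equation}
D_1\propto\sigma^2M_1(\sigma),\qquad
\frac{\partial\ln D_1}{\partial\ln\sigma}=2-\frac{\sigma M_2}{M_1}.
\label{eq:single}
\end{equation}
A uniform sphere has $D_1\propto\nu^{-1}\int_0^\nu v^2e^{-v}\dd v$ with
$\nu=\sigma T(0)$. This peaks at $\nu\approx3.4$, or $\sigma\approx17$~mb
for a sphere of the size of Pb. One might thus expect shadowing to imitate
the maximum. The following inequality shows that the real surface prevents
this. \emph{For the density of Eq.~(\ref{eq:WS}), all $u>0$ and all
$n\ge1$,}
\begin{equation}
u\,M_{n+1}(u)\ \le\ p\,n\,M_n(u),\qquad p=1.7 .
\label{eq:surface}
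\end{equation}

To prove it, let $\tau=\ln[T(0)/T(b)]$ and let
$h(\tau)=\dd(\pi b^2)/\dd\tau$ be the area per $e$-fold of thickness.
Differentiating $T$ with respect to $b^2$ gives
\begin{equation}
h=\frac{2\pi a^2}{\langle\phi\rangle_b},\qquad
\phi(\zeta)=-\frac1\zeta\frac{\dd\ln\rho}{\dd\zeta}
=\frac{\sinh\zeta}{\zeta(\cosh y+\cosh\zeta)},
\end{equation}
where $\langle\cdot\rangle_b$ is the average with weight $\rho$ along the
straight line at impact parameter $b$. Let $\tau_1$ correspond to
$b_1=9$~fm. We need three properties of $h$.

(i) \emph{$h\ge c=29.5$~fm$^2$ everywhere.} We have
$1/\phi\ge\zeta+\zeta\cosh y/\sinh\zeta$, where $y=12.1245$ and
$\zeta/\sinh\zeta$ decreases. This exceeds $10^4$ for $\zeta\le4$, and
exceeds $4+y$ for $4\le\zeta\le y$. For $\zeta=y+s$ with $s\ge0$ it is at
least $(y+s)(1+e^{-s})$, which is bounded below by
\begin{align*}
y+s+ye^{-s}&\ge y+2+ye^{-2}>15.76 &&(s\le2),\\
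y+s+(y+2)e^{-s}&\ge y+1+\ln(y+2)>15.76 &&(s\ge2).
\end{align*}
Hence $h>15.76\times2\pi a^2>29.5$~fm$^2$.

(ii) \emph{$h$ is non-decreasing for $\tau\ge\tau_1$.} One finds
\begin{equation}
\frac{\dd\ln\phi}{\dd\zeta}
=\frac{1+\cosh y\cosh\zeta}{\sinh\zeta\,(\cosh y+\cosh\zeta)}-\frac1\zeta
\le\frac{\cosh y}{\sinh\zeta}-\frac1\zeta .
\end{equation}
This is negative for $\zeta\ge b_1/a$, where
$\zeta\cosh y/\sinh\zeta<0.22$. In that region $\rho$ is therefore a
log-convex function of $\zeta^2$. An integral of log-convex functions is
log-convex, so $\ln T$ is convex in $b^2$ for $b\ge b_1$. This is the
claim.

(iii) \emph{The excess area $E=\int_0^{\tau_1}(h-c)\,\dd\tau$ is below
102~fm$^2$.} We use $T(0)=2\rho_0R_A$, $\rho\le\rho_0e^{y-\zeta}$ and
$K_1(s)\le\sqrt{\pi/(2s)}\,e^{-s}[1+3/(8s)]$. They give
\begin{equation}
e^{-\tau_1}\le\frac{b_1}{R_A}\,e^{y}K_1(b_1/a)<0.0055 .
\end{equation}
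Thus $\tau_1>5.2$ and $E=\pi b_1^2-c\tau_1<102$~fm$^2$.

With $\nu=uT(0)$ and $j(v)=v^n(np-v)e^{-v}$, Eq.~(\ref{eq:surface})
is equivalent to
\begin{equation}
J=\int_0^\infty\dd\tau\,h(\tau)\,j(\nu e^{-\tau})\ge0 .
\end{equation}
For $\nu\le np$ the integrand is non-negative, so let $\nu>np$. The
function $G(\nu')=\int_0^{\nu'}j(v)\,\dd v/v$ rises from zero up to
$\nu'=np$ and then decreases to $(p-1)\,n!$. It follows that $G\ge0$
everywhere and that $G(\nu)\ge(p-1)\,n!$. We split
\begin{equation}
h=c+(h-c)\,\theta(\tau-\tau_1)+(h-c)\,\theta(\tau_1-\tau).
\end{equation}
The first term contributes $c\,G(\nu)$ to $J$. By (i) and (ii), the second
is a positive superposition of steps $\theta(\tau-\tau')$, each of which
contributes $G(\nu e^{-\tau'})\ge0$. The third contributes at least
$-E\max(-j)$. The elementary inequalities
\[
v-np\le\frac{3}{2e}\,e^{2(v-np)/3},\qquad
v^ne^{-v/3}\le\Big(\frac{3n}{e}\Big)^n,\qquad
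\Big(\frac ne\Big)^n\le\frac{n!}{e},
\]
together with $3e^{-2p/3}<0.97$, give
\begin{equation}
-j(v)\le\frac{3}{2e^2}\big(3e^{-2p/3}\big)^n\,n!<0.2\,n!\,.
\label{eq:jmax}
\end{equation}
Adding the three terms,
$J\ge(0.7\times29.5-0.2\times102)\,n!~{\rm fm}^2>0$. This proves
Eq.~(\ref{eq:surface}).

Under (H3) the larger of $\sigma$ and $\sigma'$ has the smaller growth
rate, so
$0<\partial_Y\ln u=(\sigma\lambda+\sigma'\lambda')/(\sigma+\sigma')
\le(\lambda+\lambda')/2$. Since $\dd M_n/\dd u=-M_{n+1}$,
Eq.~(\ref{eq:surface}) limits how fast absorption can increase:
\begin{equation}
\partial_Y\ln M_n(u)\ \ge\ -\frac{pn}{2}\,(\lambda+\lambda').
\label{eq:rate}
\end{equation}

\paragraph{Absence of a maximum}
\emph{Let the amplitude be factorised at all energies, with a mean profile
that does not depend on energy and has a positive Fourier transform. If
(H2) and (H3) hold for all $Y_1<Y_2$, then $\DPb$ increases strictly with
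$W$ at every $t$. If all dipoles have the same $\lambda$, then}
\begin{equation}
\frac{\DPb(t,Y_2)}{\DPb(t,Y_1)}\ \ge\
\left[\frac{\Dex(t,Y_2)}{\Dex(t,Y_1)}\right]^{0.15}.
\label{eq:nomax}
\end{equation}

Indeed, by Eqs.~(\ref{eq:P}) and (\ref{eq:proton}), the positive function
$P(\vec q)$ is non-decreasing in $Y$ at each $\vec q$. The same is then
true of every $P^{*n}$. The remaining factor in the integrand of $D_n$
obeys, by Eq.~(\ref{eq:rate}),
\begin{equation}
\partial_Y\ln\big[(\sigma\sigma')^nM_n(u)\big]\ge
n\Big(1-\frac p2\Big)(\lambda+\lambda')>0 .
\end{equation}
Each term of Eq.~(\ref{eq:series}) therefore increases. For a common
$\lambda$ its logarithmic rate is at least $0.3\lambda$, while
$\partial_Y\ln\Dex=2\lambda$. This gives Eq.~(\ref{eq:nomax}).

\paragraph{The general bound}
Our main result allows the nucleon to change its shape, and does not
require the amplitude to stay factorised. Define
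\begin{equation}
R_{\rm Pb}(t,Y)=\frac{\DPb(t,Y)}{\Dex(t,Y)},\qquad
f=\frac{D_1(t,Y_1)}{\DPb(t,Y_1)} .
\end{equation}
The fraction $f$ refers only to the lower energy, where it is close to
one (see Sec.~\ref{sec:discussion}). Let $\bar\lambda$ and $\bar\mu$ be
the averages of $\lambda$ and $\mu$ with weight $\dd w\,\bar F$.
\emph{Under (H1)--(H3),}
\begin{equation}
\frac{R_{\rm Pb}(t,Y_2)}{R_{\rm Pb}(t,Y_1)}\ \ge\
f\,\exp\Big(-1.7\int_{Y_1}^{Y_2}\bar\lambda\,\dd Y\Big).
\label{eq:general}
\end{equation}
\emph{If either $\lambda$ or the mean form factor $\bar F/\sigma$ is
independent of $\vec r$, this becomes}
\begin{equation}
\boxed{\ \frac{R_{\rm Pb}(t,Y_2)}{R_{\rm Pb}(t,Y_1)}\ \ge\
f\left[\frac{\Dex(0,Y_2)}{\Dex(0,Y_1)}\right]^{-0.85}\ }
\label{eq:main}
\end{equation}

For the proof, let $\bar D_1$ be the term $D_1$ evaluated with the mean
amplitude,
\begin{equation}
\bar D_1=\frac1{16\pi}\int\dd w\,\dd w'\,\bar F\bar F'\,M_1(u).
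\end{equation}
Apply Eq.~(\ref{eq:jensen}) with $g=e^{-\sigma T(b)/2}$, multiply by
$T(b)$ and integrate over $\vec b$. This gives
$D_1\ge\langle|\xi|^2\rangle\bar D_1$ at $Y_2$, and equality at $Y_1$.
Since $\DPb\ge D_1$,
\begin{equation}
\frac{\DPb(Y_2)}{\DPb(Y_1)}\ge f\,\frac{D_1(Y_2)}{D_1(Y_1)}
\ge f\,\frac{\bar D_1(Y_2)}{\bar D_1(Y_1)} .
\label{eq:step}
\end{equation}
Now set $\kappa=(1-p/2)\lambda+\mu$. By Eq.~(\ref{eq:rate}), the integrand
of $\bar D_1$ has a logarithmic derivative of at least $\kappa+\kappa'$.
Using the symmetry between the two dipoles,
\begin{equation}
\partial_Y\bar D_1\ge\frac{2}{16\pi}\int\dd w\,\bar F\,\kappa\,m,\qquad
m=\int\dd w'\,\bar F'\,M_1(u).
\end{equation}
Both $\kappa$ and $m$ are non-increasing functions of $\sigma$. By
Chebyshev's integral inequality, the average of $\kappa m$ with weight
$\dd w\,\bar F$ is at least the product of their averages. Therefore
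\begin{equation}
\partial_Y\ln\bar D_1\ge2(\bar\lambda+\bar\mu)-p\bar\lambda
=\partial_Y\ln\Dex(t,Y)-p\bar\lambda .
\label{eq:diff}
\end{equation}
Integrating over $Y$ and inserting the result in Eq.~(\ref{eq:step})
proves Eq.~(\ref{eq:general}). Under either of the additional conditions,
$2\bar\lambda=\partial_Y\ln\Dex(0,Y)$, and Eq.~(\ref{eq:main}) follows.

\paragraph{A maximum without saturation}
The condition on the mean profile cannot be dropped from the statement
that there is no maximum. Take a single value of $\sigma$, let $P$ be a
sum of Gaussians, and evolve deterministically with
\begin{equation}
L_{\vec\Delta}=\exp\big[(\lambda-\alpha'\mant)(Y-Y_1)\big].
\label{eq:regge}
\end{equation}
This describes linear growth with transverse diffusion and satisfies
(H1)--(H3). Choose $t$ such that $\epsilon=1-\alpha'\mant/\lambda$ is small
and positive. Pick any $Y_*>Y_1$ and normalise
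$\sigma=(2\epsilon/\bar T)\,e^{\lambda(Y-Y_*)}$, where
$\bar T=M_2(0)/M_1(0)$. On a bounded range of $Y$, the terms with $n\ge2$
and their derivatives are of relative order $\epsilon^2$. Also
$\sigma M_2/M_1=\sigma\bar T+O(\epsilon^2)$. Equation~(\ref{eq:single})
then gives
\begin{equation}
\partial_Y\ln\DPb=2\lambda\epsilon\big[1-e^{\lambda(Y-Y_*)}\big]
+O(\epsilon^2).
\label{eq:fake}
\end{equation}
The full cross section has a maximum at $Y_*+O(\epsilon)$. The opacity
there is of order $\epsilon$, and the exclusive cross section at the same
$t$ is still rising.

\section{Discussion}
\label{sec:discussion}

The numbers in this section are estimates obtained by inserting published
parameters in closed formulas. The derivations above do not depend on
them.

In the model of Ref.~\cite{CCMR} the proton consists of $N_{\rm hs}$
Gaussian hot spots of weight $1/N_{\rm hs}$. Their positions are drawn
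independently from a Gaussian of variance $B_{\rm p}$, so that
\begin{equation}
R_{\rm p}=\langle1/N_{\rm hs}\rangle\,\big(e^{B_{\rm p}\mant}-1\big).
\end{equation}
Since $N_{\rm hs}$ grows with $W$, Eq.~(\ref{eq:proton}) is violated at
all energies. The model thus cannot be obtained from any linear evolution.
Between $W=30$ and 300~GeV the mean of $N_{\rm hs}$ rises from about 6.7
to 12.4, and $R_{\rm p}$ roughly halves. The maximum for protons comes
only at about 500~GeV.

For Pb we need $f$. With a single value of $\sigma$,
Eq.~(\ref{eq:series}) gives $D_2/D_1\le\sigma^2T(0)P^{*2}/(8P)$. We take
$B_{\rm p}=4.75$~GeV$^{-2}$ and a hot-spot variance of 0.8~GeV$^{-2}$ from
Ref.~\cite{CCMR}, and $\langle1/N_{\rm hs}\rangle$ between 0.1 and 0.2. At
$\mant=1$~GeV$^2$ this gives $P^{*2}/P\approx0.04$~GeV$^2$ and
$D_2/D_1\lesssim0.025\,(\sigma/3~{\rm mb})^2$. For a reference energy at
which $\sigma$ is a few millibarn, $f$ differs from one by a few percent.

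Let $\delta$ denote a logarithmic derivative with respect to $W$. For a
factorised amplitude with fixed mean profile, Eqs.~(\ref{eq:step}) and
(\ref{eq:diff}) and the growth of the terms with $n\ge2$ imply
$\delta_{\rm Pb}\ge0.15f\delta_{\rm excl}$. This is about 0.1 for
$\delta_{\rm excl}=0.67$~\cite{H1diss}. The fit of Ref.~\cite{CCMR} at
$\mant=1$~GeV$^2$ corresponds to
$\delta_{\rm Pb}=0.26\,(1-W/297~{\rm GeV})$. It leaves the allowed region
near $W\approx200$~GeV, while the cross section is still rising.

The mean profile of the real proton is not fixed. In the notation of
Eq.~(\ref{eq:regge}), ZEUS~\cite{ZEUS} and H1~\cite{H1} find the central
values $(\lambda,\alpha')=(0.200,\,0.115~{\rm GeV}^{-2})$ and
$(0.224,\,0.164~{\rm GeV}^{-2})$. If these trajectories persist at LHC
energies, Eq.~(\ref{eq:main}) reads
\begin{equation}
\frac{\DPb(t,W_2)}{\DPb(t,W_1)}\ge
f\left(\frac{W_2}{W_1}\right)^{0.6\lambda-4\alpha'\mant}.
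\end{equation}
For $\mant\lesssim0.2$~GeV$^2$ the exponent is positive, and any drop
below the factor $f$ violates the bound. At $\mant=1$~GeV$^2$ a violation
requires a fall steeper than $W^{-0.34}$ (ZEUS) or $W^{-0.52}$ (H1), so a
plateau does not suffice. With $\bar T\approx1.5$~fm$^{-2}$, the leading
term of Eq.~(\ref{eq:fake}) would place a maximum of linear origin at
$\sigma\approx4$--6~mb for this $t$. This last figure is only indicative,
because $\epsilon\approx0.3$--0.4 is not very small.

Shrinkage also matters for the ALICE double ratio~\cite{ALICE}, which
compares the intervals $0.81<\mant<1.44$ and $0.09<\mant<0.36$~GeV$^2$.
Under Eq.~(\ref{eq:regge}) absorption cancels in the double ratio of
$D_1$. That ratio equals one for $\alpha'=0$ and is at most
$(633/20)^{-4\alpha'\times0.45\,{\rm GeV}^2}$, which is 0.49 for the ZEUS
slope. A smaller slope therefore already gives the measured 0.52. Taken
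alone, this number does not establish saturation.

Our results have the following limits. First, the tests are one-sided:
non-linear dynamics need not violate them, and we do not claim a violation
in existing data. Second, they detect non-linearity \emph{inside} the
nucleon, which includes repeated scattering off the same nucleon.
Rescattering off different nucleons, sometimes also called saturation,
belongs to the class being tested. Third, a violation points to (H2) only
if the other assumptions hold. Fluctuations with their own dependence on
$\vec r$, such as those of the colour charges, break (H1). If they have
zero mean at fixed $\xi$, Eq.~(\ref{eq:jensen}) survives by conditioning
on $\xi$ alone. Equation~(\ref{eq:main}) then holds with
$f=\langle|\xi|^2\rangle\bar D_1/\DPb$, still evaluated at $Y_1$.

Finally, we have not bounded the corrections to Eq.~(\ref{eq:series}) from
nucleon correlations, finite coherence length or the finite size of a
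nucleon at the nuclear surface. The conclusion is not finely tuned to the
surface parameters, however. The absence of a maximum needs only $p=2$,
for which Eq.~(\ref{eq:jmax}) allows $E/c$ up to 6.2, while Pb has
$E/c<3.5$. The value $p=1.7$ has not been optimised.

\section{Summary and outlook}
\label{sec:summary}

We have derived lower bounds on the growth of incoherent \Jpsi production
for linearly evolving nucleons with arbitrary hot-spot distributions,
including nuclear rescattering to all orders. For a factorised amplitude
with a fixed mean profile, the surface of Pb rules out a maximum at any
opacity. Within this class, that proves the uniqueness proposed in
Ref.~\cite{CCMR}, and it strengthens the signature: a sufficiently slow
rise is already enough. When the diffraction cone shrinks, the maximum
ceases to be unique and Eq.~(\ref{eq:main}) takes its place.

The proton test needs dissociative and exclusive production in common bins
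of $t$ at two energies. The Pb test needs the incoherent spectra already
accessible in ultra-peripheral Pb--Pb collisions, together with the $t$
dependence of exclusive production off protons at the same energies.
Ultra-peripheral p--Pb collisions at the LHC can supply the proton input
for both.

\begin{thebibliography}{99}
\bibitem{GLR} L.~V. Gribov, E.~M. Levin, M.~G. Ryskin,
Phys. Rept. 100 (1983) 1.
\bibitem{GW} M.~L. Good, W.~D. Walker, Phys. Rev. 120 (1960) 1857.
\bibitem{MP} H.~I. Miettinen, J.~Pumplin, Phys. Rev. D 18 (1978) 1696.
\bibitem{MS} H.~M\"antysaari, B.~Schenke,
Phys. Rev. Lett. 117 (2016) 052301, arXiv:1603.04349.
\bibitem{CCT} J.~Cepila, J.~G. Contreras, J.~D. Tapia Takaki,
Phys. Lett. B 766 (2017) 186, arXiv:1608.07559.
\bibitem{CCMR} J.~Cepila, J.~G. Contreras, M.~Matas, A.~Ridzikova,
Incoherent \Jpsi production at large \mant identifies the onset of
saturation at the LHC, arXiv:2312.11320.
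\bibitem{CMS} CMS Collaboration, arXiv:2503.08903.
\bibitem{ALICE} ALICE Collaboration, Evidence for \Jpsi suppression in
incoherent photonuclear production, arXiv:2503.18708.
\bibitem{CK} J.~G. Contreras, S.~R. Klein, Ultra-peripheral collisions,
arXiv:2607.18535.
\bibitem{MSS} H.~M\"antysaari, F.~Salazar, B.~Schenke,
Phys. Rev. D 109 (2024) L071504, arXiv:2312.04194.
\bibitem{KT} A.~Kumar, T.~Toll, Energy dependence of the proton geometry
in exclusive vector meson production, arXiv:2202.06631.
\bibitem{GSZ} V.~Guzey, M.~Strikman, M.~Zhalov,
Phys. Rev. C 99 (2019) 015201.
\bibitem{MRSSZ} H.~M\"antysaari, H.~Roch, B.~Schenke, C.~Shen, W.~Zhao,
Revisiting the role of saturation in diffractive vector meson production,
arXiv:2606.20362.
\bibitem{LS} A.~{\L}uszczak, W.~Sch\"afer, Incoherent diffractive
photoproduction of \Jpsi and $\Upsilon$ on heavy nuclei in the color
dipole approach, arXiv:1712.04502.
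\bibitem{GM} R.~J. Glauber, G.~Matthiae, Nucl. Phys. B 21 (1970) 135.
\bibitem{LM} T.~Lappi, H.~M\"antysaari,
Phys. Rev. C 83 (2011) 065202, arXiv:1011.1988.
\bibitem{Mueller} A.~H. Mueller, Nucl. Phys. B 415 (1994) 373.
\bibitem{GBW} K.~Golec-Biernat, M.~W\"usthoff,
Phys. Rev. D 59 (1998) 014017, arXiv:hep-ph/9807513.
\bibitem{deVries} H.~de Vries, C.~W. de Jager, C.~de Vries,
At. Data Nucl. Data Tables 36 (1987) 495.
\bibitem{Biggins} J.~D. Biggins, J. Appl. Probab. 14 (1977) 25.
\bibitem{Collins} P.~D.~B. Collins, An Introduction to Regge Theory and
High Energy Physics, Cambridge University Press, 1977.
\bibitem{TW} K.~Tuchin, D.~Wu, Diffractive hadron production in DIS off
heavy nuclei and gluon saturation, arXiv:1101.2179.
\bibitem{H1diss} H1 Collaboration,
Eur. Phys. J. C 73 (2013) 2466, arXiv:1304.5162.
\bibitem{ZEUS} ZEUS Collaboration,
Eur. Phys. J. C 24 (2002) 345, arXiv:hep-ex/0201043.
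\bibitem{H1} H1 Collaboration,
Eur. Phys. J. C 46 (2006) 585, arXiv:hep-ex/0510016.
\end{thebibliography}

\end{document}
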